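# Submodular Maximization over $k$ Matroids: Halving Greedy's Ratio with Nearly Linear Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider maximizing a monotone submodular function over the intersection of $k$ matroids on $n$ elements. Threshold greedy has approximation ratio $k+1+\varepsilon$ and makes a nearly linear number of oracle queries. Local search has ratio $k/2+o(k)$, but it enumerates tuples of elements. We show that the two guarantees can be had together. For every fixed $k$, we give a randomized algorithm with ratio $k/2+O(k^{6/7})$ that makes $O(n\log r)$ value and independence queries, where $r$ is the largest size of a feasible set. For linear objectives $O(n)$ queries suffice, and for cardinality the ratio improves to $(k+1)/2+\varepsilon$. The main tool finds a linear number of simultaneous local improvements in a constant number of greedy scans.

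**Keywords:** submodular maximization; matroid intersection; local search; query complexity; randomized algorithms

## 1 Introduction

An instance of *submodular maximization over $k$ matroids* consists of matroids $M_1,\dots,M_k$ on a ground set $E$ of size $n$, and a monotone submodular function $f:2^E\to\mathbb R_{\ge0}$. A set is *feasible* if it is independent in every $M_i$, and the goal is a feasible set of maximum value. The algorithm has a value oracle for $f$ and an independence oracle for each matroid. Throughout, $k\ge2$ is a constant and $r\ge 2$ bounds the size of a feasible set.

The greedy ratio $k+1$ is attainable, up to $\varepsilon$, with a nearly linear number of queries. To our knowledge, no subquadratic algorithm was known to have ratio $ck$ for a constant $c<1$ and large $k$, even when $f$ is the cardinality. Our main result gives one.

**Theorem 1.** *There is a randomized algorithm for monotone submodular maximization over $k$ matroids that makes $O_k(n\log r)$ queries and returns a feasible set $A$ with*
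$$\mathbb E[f(A)]\ \ge\ \frac{\mathrm{OPT}}{k/2+O(k^{6/7})}.$$

The constant $1/2$ matches the best published polynomial-time guarantee for this problem [17]. The logarithm disappears for linear objectives.

**Corollary 2.** *Weighted $k$-matroid intersection has a randomized $(k/2+O(k^{6/7}))$-approximation, in expectation, that makes $O_k(n)$ independence queries.*

For cardinality we obtain a sharper bound, which improves on greedy for every $k$.

**Theorem 3.** *For every $\varepsilon>0$, there is a randomized algorithm that makes $O_{k,\varepsilon}(n)$ independence queries and, with probability at least $0.99$, returns a $(\frac{k+1}{2}+\varepsilon)$-approximation for unweighted $k$-matroid intersection.*

### 1.1 Comparison to Previous Work

Fisher, Nemhauser and Wolsey [7] showed that greedy has ratio $k+1$. Local search gives $k+\varepsilon$ [13], and $k/2+\varepsilon$ for cardinality [14]. Constant-factor improvements beyond cardinality are recent. Singer and Thiery [16] obtained about $0.72k$ for linear objectives. For submodular objectives, Feldman and Ward [6] obtained $0.819k+O(\sqrt k)$, and Singer and Thiery [17] then reached $k/2+o(k)$. These algorithms search over pairs or larger tuples of elements; the swaps in [17] add up to $k$ elements.

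The fast algorithms have stayed at the greedy ratio. Badanidiyuru and Vondrák [1] obtain $k+1+\varepsilon$ with $\tilde O(n)$ queries. For cardinality, Guruganesh and Singla [8] showed that greedy can be beaten with a linear number of queries. Their bound for $k$ matroids corresponds to a ratio of $k-\Omega(k^{-2})$.

For linear objectives, Hajiaghayi and Mittal [9] achieve $(1/4+\varepsilon)k$ with $n^{g(\varepsilon)}$ queries, where $g$ grows exponentially as $\varepsilon\to0$. They also prove that no algorithm with polynomially many queries improves the constant $1/4$. Our ratio is therefore within a factor $2+o(1)$ of the best possible at any polynomial cost.

We do not know whether $1/4$ is attainable with nearly linear queries. The constants hidden in our query bounds grow very quickly with $k$, and unlike [6, 17] we do not cover matroid $k$-parity.

### 1.2 Our Techniques

Let $A$ be a maximal feasible set. If $A$ is far from a $k/2$-approximation, then many optimal elements are spanned by $A$ in only one matroid. Following [8], we admit only such elements as candidates, and group them by that matroid. We call the groups *slots*, and we call the removable elements of $A$ *rows*. Removing one row can make room for one candidate in each of several slots. We call such an exchange a *star*.

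**Star Lemma (informal).** *If a linear number of stars can be applied simultaneously, then a constant number of greedy scans finds a linear number of stars, with fewer slots, that can be applied simultaneously.*

The difficulty is that a candidate chosen for one slot may block every candidate for the other slots of its row. For a single row, one can contract the offending candidate in one matroid and search again. This is the branching step in the kernels of Huang and Ward [11]. Applying it row by row costs $\Theta(n)$ queries per row, since an independence oracle gives no quick way to list the candidates of a row.

We branch for all rows at once, by contracting a random sample of a greedy solution. In the analysis, either many greedy elements are tied to particular stars, and the contraction makes progress, or a small random sample of them is harmless. One obstacle is that a subset of a valid exchange need not be valid in a general matroid. We show that, after passing to a constant fraction of the rows, each slot either has an almost diagonal exchange graph or offers most rows many alternatives. Both cases suffice.

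The outer algorithm for Theorem 1 is a version of the ordered local search of Singer and Thiery [17]. From them we take the decreasing threshold, the restriction to very profitable swaps, the use of marginals with respect to all elements ever inserted, and the summation over thresholds. The geometric thresholds are from [1]. Our contribution is the Star Lemma, together with an analysis that needs only approximate local optimality.

### 1.3 Further Related Work

**One or two matroids.** For two matroids and cardinality, nearly linear queries give a $(1+\varepsilon)$-approximation, by randomized [3] or deterministic [10] auctions. Terao [18] gives a nearly linear query algorithm for submodular maximization over one matroid.

**Linear query complexity.** The streaming algorithms of [4, 5] have ratio $4k$ and make a constant number of value queries per element. For one matroid, exactly $n$ value queries suffice for ratio $4$ [2]. See [12] for fast algorithms under more general constraints.

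## 2 Warmup: The Cardinality Objective

This section states the Star Lemma and derives Theorem 3 from it.

### 2.1 Definitions and Notation

A contraction $M/Z$ keeps the ground set of $M$, and the elements of $Z$ become loops. We write $\operatorname{rank}(Y\mid Z)$ for the rank in $M/Z$, and $h(Y\mid Z)=h(Y\cup Z)-h(Z)$ for a set function $h$.

A set is *$\omega$-rich* for $h$ if it can be ordered so that each element has marginal value at least $\omega$ with respect to its predecessors. When $h$ is submodular, subsets of an $\omega$-rich set are $\omega$-rich.

We use the following fact repeatedly.

**Fact 4.** *If $I$ is independent in $M$, then at most $|Z|$ elements of $I$ lie in $\operatorname{span}(Z)$. Moreover, deleting at most $|Z|$ suitable elements of $I$ makes it independent in $M/Z$.*

Let $L$ be a matroid on $R\cup C$ with basis $R$. For $K\subseteq R$ and $X\subseteq C$, let
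$$\lambda(K,X)=\operatorname{rank}_L\big(X\cup(R\setminus K)\big)-|R\setminus K| .$$
The pair $(K,X)$ is a *link* if $|K|=|X|$ and $(R\setminus K)\cup X$ is a basis. Its size is $|K|$.

Given a link $(K_0,X_0)$, a pair $(K,X)$ disjoint from it is a *link over* $(K_0,X_0)$ if $(K\cup K_0,X\cup X_0)$ is a link. Elements $t\in R$ and $x\in C$ are *adjacent over* $(K_0,X_0)$ if $(\{t\},\{x\})$ is a link over it.

**Fact 5.**

1. *Both $\lambda(K,\cdot)$ and $\lambda(\cdot,X)$ are matroid rank functions, and $\lambda(K,X)$ is the largest size of a link inside $(K,X)$.*
2. *Every pair $(K,X)$ contains a link over $(K_0,X_0)$ of size at least $\lambda(K,X)-|K_0|$. If $(K,X)$ is itself a link over $(K_0,X_0)$, then $\lambda(K,X)\ge|K|-|K_0|$.*
3. *A link over $(K_0,X_0)$ has a perfect matching of adjacent pairs. Conversely, a pair with exactly one such perfect matching is a link over $(K_0,X_0)$.*

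*Proof.* The functions in (1) are the rank functions of $L/(R\setminus K)$ and of the dual of $L|(R\cup X)$. Taking a basis in each argument in turn gives the link.

Links over $(K_0,X_0)$ are the links of the minor that contracts $X_0$ and deletes $K_0$. Its function is $\lambda(K\cup K_0,X\cup X_0)-|K_0|$, which gives (2). Part (3) is [15, Corollary 39.12a and Theorem 39.13] applied to this minor. ∎

### 2.2 The Star Lemma

A *star instance* consists of the following.

- A set $R$ of *rows*, a set $S$ of *slots*, and disjoint *candidate* sets $C_s$ for $s\in S$, with union $C$.
- For each slot, a matroid $L_s$ on $R\cup C_s$ with basis $R$. We write $\lambda_s$ for its function.
- Matroids $N_1,\dots,N_k$ on $C$.
- A monotone submodular function $h$ on $C$ with $h(\emptyset)=0$ and $h(e)\le\Lambda$ for all $e$.

A *packing on* $S'\subseteq S$ consists of a row set $K$ and sets $X_s\subseteq C_s$, $s\in S'$, such that each $(K,X_s)$ is a link in $L_s$ and $X=\bigcup_s X_s$ is independent in every $N_j$. Its size is $|K|$. It is $\omega$-rich if $X$ is $\omega$-rich for $h$.

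**Lemma 6 (Star Lemma).** *Fix $k$, $m$, $\Lambda\ge1$ and $\varepsilon,\delta\in(0,1]$. Let $\sigma=m(\lceil4\Lambda m/\varepsilon\rceil+1)$, or $\sigma=m$ if $h$ is additive. There are a constant $p>0$ and a randomized algorithm* Stars *with the following properties.*

*Given a star instance with $\sigma$ slots and a number $\rho\ge|R|$, it makes $O(|C|+|R|)$ queries and returns a $1$-rich packing on $m$ slots, possibly empty. If the instance has a $(1+\varepsilon)$-rich packing on all $\sigma$ slots of size at least $\delta\rho$, then the expected size of the output is at least $p\rho$.*

The proof is in Section 4. We apply the lemma to instances of the following form.

Let $A$ be feasible, $R\subseteq A$ and $S\subseteq[k]$. For $i\in S$, let $C_i$ consist of some elements outside $A$ that $A$ spans in $M_i$ and in no other matroid. Let $L_i$ be the restriction of $M_i/(A\setminus R)$ to $R\cup C_i$. Call $X\subseteq C$ independent in $N_j$ if $X\setminus C_j$ is independent in $M_j/A$, where $C_j=\emptyset$ for $j\notin S$. A query to $L_i$ or $N_j$ costs one query to an input matroid.

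**Lemma 7.** *In such an instance, the following hold.*

1. *For every packing, $(A\setminus K)\cup X$ is feasible.*
2. *Suppose that each $X_i\subseteq C_i$ is independent in $M_i/(A\setminus R)$, and that $\bigcup_{i\ne j}X_i$ is independent in $M_j/A$ for every $j$. Then there are sets $K_i\subseteq R$ with $|K_i|=|X_i|$ such that, for every $S'\subseteq S$, the set $\bigcap_{i\in S'}K_i$ is the row set of a packing on $S'$ inside $\bigcup_i X_i$.*

*Proof.* For (1), if slot $j$ is used, then $(A\setminus K)\cup X_j$ is independent in $M_j$ and has the same span as $A$. In every case, the elements of $X\setminus C_j$ are independent in $M_j/A$.

For (2), we have $\lambda_i(R,X_i)=|X_i|$, so $X_i$ forms a link with some $K_i$. By Fact 5(1), every subset of $K_i$ forms a link with a subset of $X_i$. ∎

The set $K_i$ depends only on $X_i$, so the same sets serve for every choice of $S$.

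### 2.3 Proof of Theorem 3

Compute a maximal feasible set $A$ by one scan and let $\rho=k|A|$. Every feasible set has size at most $\rho$. Repeat the following $N$ times, for a large constant $N$.

1. Choose a uniformly random pair $S\subseteq[k]$. Form the instance with $R=A$, all eligible candidates, and $h(X)=2|X|$.
2. Run Stars with $m=\sigma=2$ and $\delta=\varepsilon/k^3$, using $1$ as the lemma's richness slack.
3. Replace $A$ by $(A\setminus K)\cup X$ and extend it to a maximal feasible set.

This uses $O(n)$ queries, and each iteration increases $|A|$ by at least $|K|$.

Call $A$ *stable* if no pair of slots has a packing of size at least $\delta\rho$. An iteration from an unstable set gains at least $p\rho/k^2$ in expectation, and the total gain is at most $\rho$. So the expected number of such iterations is at most $k^2/p$. For large $N$, some iteration starts from a stable set with probability at least $0.99$.

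Let $A$ be stable and let $O$ be optimal. Choose $D_j\subseteq O$ with $|D_j|\le|A|$ such that $O\setminus D_j$ is independent in $M_j/A$. By maximality, $A$ spans each element of $O$ in some matroid, so each lies in some $D_j$. Elements of $O\cap A$ lie in all of them.

Let $X_i$ be the set of elements that lie in $D_i$ only. These sets satisfy the hypothesis of Lemma 7(2), so stability gives $|K_i\cap K_j|<\delta\rho$ for $i\neq j$. Therefore
$$2|O|\le\sum_j|D_j|+\sum_i|K_i|\le k|A|+|A|+k^2\delta\rho\le(k+1+\varepsilon)|A| .$$
The size of $A$ never decreases, which proves the theorem. ∎

## 3 Submodular Objectives

### 3.1 The Algorithm

We may assume that $f(\emptyset)=0$, that every singleton is feasible, and that $W=\max_e f(e)>0$. Set
$$\varepsilon=1/\lceil k^{1/7}\rceil,\qquad m=\varepsilon^{-2},\qquad\Lambda=2/\varepsilon,\qquad\delta=1/(k^22^k).$$
The Star Lemma then has $\sigma\le9\varepsilon^{-6}=O(k^{6/7})$.

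Let $r_0$ be the size of a maximal feasible set, so every feasible set has size at most $kr_0$. The *thresholds* are $W,\ W/(1+\varepsilon),\ W/(1+\varepsilon)^2,\dots$, down to the first value $\tau_{\min}\le\varepsilon W/(4kr_0)$.

The algorithm keeps a feasible set $A$ and the set $U\supseteq A$ of all elements ever inserted. Both start empty. To *insert* $e$ is to record the weight $w(e)=f(e\mid U)$ and add $e$ to both sets. A *$\tau$-scan* goes through $E$ and inserts $e$ whenever $f(e\mid U)\ge\tau$ and $A+e$ is feasible.

> **Algorithm 1.** For each threshold $\tau$, in decreasing order, run the following *phase*.
>
> 1. Perform a $\tau$-scan and set $\rho=k|U|$.
> 2. If $\sigma\le k$, repeat the following $N$ times, for a large constant $N$.
>    - (a) Choose a uniformly random $S\subseteq[k]$ of size $\sigma$.
>    - (b) Form the instance with $R=\{a\in A:w(a)\le\tau/\varepsilon\}$ and $h=f(\cdot\mid U)/\tau$. Use all eligible candidates $e$ with $\tau\le f(e\mid U)\le2\tau/\varepsilon$.
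>    - (c) Run Stars. Remove $K$ from $A$, and insert $X$ in an order that witnesses its richness.
>    - (d) Perform a $\tau$-scan.
>
> Return $A$.

There are $O_k(\log r)$ phases, and each makes $O_k(n)$ queries. The set $A$ stays feasible by Lemma 7(1).

### 3.2 Proof of Theorem 1

A *state* is the pair $(A,U)$ after a scan. In phase $\tau$, write $U^+=\{e\in U:w(e)>\tau/\varepsilon\}$.

**Lemma 8.** *Every state of phase $\tau$ satisfies the following.*

1. *All weights lie in $[\tau,W]$. Also $f(U)=w(U)$ and $f(A)\ge(1-\varepsilon)f(U)$.*
2. *If $\tau\le f(e\mid U)\le2\tau/\varepsilon$, then $A$ spans $e$ in some matroid. If $f(e\mid U)>2\tau/\varepsilon$, then $U^+$ spans $e$ in some matroid.*
3. *We have $|A|\le\rho$. Every feasible set whose elements satisfy $f(e\mid U)\ge\tau$ also has size at most $\rho$.*

*Proof.* (1) The first two statements follow from the insertion rule. Step 2(c) removes weight at most $|K|\tau/\varepsilon$ and inserts weight at least $|K|\tau/\varepsilon^2$. Hence $w(U\setminus A)\le\varepsilon w(U)$, and $f(A)\ge w(A)$ by submodularity.

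(2) The first statement holds after any $\tau$-scan. For the second, note that $2\tau/\varepsilon<W$, so some earlier threshold $\tau'$ lies in $(\tau/\varepsilon,\,2\tau/\varepsilon]$. At the end of phase $\tau'$, the marginal of $e$ was at least $\tau'$. By induction, the set $U$ of that time spanned $e$ in some matroid, and all its weights were at least $\tau'$.

(3) Let $U^0$ be the value of $U$ after Step 1. Each element of either set lies in $U^0$ or has marginal at least $\tau$ with respect to $U^0$. By (2), $U^0$ spans it in some matroid. Fact 4 gives the bound $k|U^0|=\rho$. ∎

Call a state *stable* if no choice of $S$ in Step 2 admits a $(1+\varepsilon)$-rich packing on all $\sigma$ slots of size at least $\delta\rho$. If $\sigma>k$, every state is stable. The next lemma is the only place where local optimality is used.

**Lemma 9.** *In a stable state, every feasible set $O'$ that is $(1+\varepsilon)\tau$-rich for $f(\cdot\mid U)$ satisfies*
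$$2|O'|\le(k+\sigma+1)|U|+k|U^+| .$$

*Proof.* Choose $D_j\subseteq O'$ with $|D_j|\le|U|$ such that $O'\setminus D_j$ is independent in $M_j/U$. By Lemma 8(2), each element of $O'$ lies in some $D_j$.

Take the elements that lie in $D_i$ only, and delete at most $|U^+|$ of them to obtain a set $X_i$ that is independent in $M_i/U^+$. Then
$$2|O'|\le k|U|+k|U^+|+\sum_i|X_i| .$$

An element of $X_i$ is not spanned by $U^+$ in any matroid, and is not spanned by $U$ in any $M_j$ with $j\ne i$. By Lemma 8(2), its marginal is at most $2\tau/\varepsilon$, and $A$ spans it in $M_i$. So it is a candidate for slot $i$. Since $A\setminus R\subseteq U^+$, Lemma 7(2) applies and gives sets $K_i\subseteq R$.

Suppose that $\sum_i|K_i|>(\sigma+1)|U|$. Then more than $|U|/k\ge\rho/k^2$ rows lie in at least $\sigma$ of the sets $K_i$. Some $\sigma$ of these sets therefore have at least $\delta\rho$ common rows. The resulting packing lies inside $O'$, so it is $(1+\varepsilon)$-rich. This contradicts stability. ∎

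*Proof of Theorem 1.* Call a phase *bad* if none of its states is stable. Condition on everything up to the end of Step 1 of a phase. The size of $A$ never decreases and stays at most $\rho$. An iteration from an unstable state increases it by at least $2^{-k}p\rho$ in expectation. So the phase is bad with probability at most $2^k/(pN)$, which is at most $1/(2k)$ for large $N$.

Let $A$ and $U$ now denote the final sets, and let $U_\tau$ and $U^+_\tau$ be the sets at the end of phase $\tau$. Order an optimal solution $O$ arbitrarily, and define
$$u(o)=f(o\mid U\cup O_{<o}),\qquad O_\tau=\{o\in O:u(o)\ge(1+\varepsilon)\tau\}.$$
By submodularity, $O_\tau$ is $(1+\varepsilon)\tau$-rich with respect to every state.

If phase $\tau$ is not bad, apply Lemma 9 to one of its stable states. If it is bad, Lemma 8(3) gives $2|O_\tau|\le2\rho$, and this case contributes at most $\mathbb E[\rho]/k\le\mathbb E|U_\tau|$ in expectation. Hence
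$$2\,\mathbb E|O_\tau|\le(k+\sigma+2)\,\mathbb E|U_\tau|+k\,\mathbb E|U_\tau^+| .\tag{1}$$

Let $\Delta_\tau=\tau-\tau/(1+\varepsilon)$. For $0\le x\le W$, summing over thresholds gives
$$\frac{x}{1+\varepsilon}-\tau_{\min}\le\sum_{\tau\le x}\Delta_\tau\le x .$$
Elements of $U_\tau$ have $\tau\le w(e)$, and elements of $U^+_\tau$ have $\tau<\varepsilon w(e)$. Also $\sum_o u(o)\ge f(O)-f(U)$. Therefore
$$\sum_\tau\Delta_\tau|U_\tau|\le f(U),\qquad\sum_\tau\Delta_\tau|U^+_\tau|\le\varepsilon f(U),$$
$$\sum_\tau\Delta_\tau|O_\tau|\ge\frac{f(O)-f(U)}{(1+\varepsilon)^2}-\frac{\varepsilon f(O)}4 .$$

Multiply (1) by $\Delta_\tau$ and sum. Since $\varepsilon\le1/2$,
$$(1-\varepsilon)f(O)\le\Big(1+\frac{(1+\varepsilon)^2}{2}\big((1+\varepsilon)k+\sigma+2\big)\Big)\,\mathbb E f(U).$$
By Lemma 8(1), the ratio is $k/2+O(\varepsilon k+\sigma)=k/2+O(k^{6/7})$. ∎

*Proof of Corollary 2.* In phase $\tau$, let the scans skip all elements whose weight lies outside $[\tau,2\tau/\varepsilon]$. The proof of Lemma 8 is unchanged, and so is the rest of the analysis. All rows and candidates have weights in this interval, and each element belongs to $O_k(1)$ such intervals. ∎

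## 4 The Star Lemma

### 4.1 Filling One Slot at a Time

The algorithm Stars chooses the candidates for one slot while preserving a packing on most of the other slots. Call the slot being filled slot $1$.

**Lemma 10 (Filling Lemma).** *Fix $k$, $\sigma$, $\Lambda\ge1$ and $\gamma,\delta\in(0,1]$. Let $Q=\lceil4\Lambda/\gamma\rceil$, or $Q=0$ if $h$ is additive. There are a constant $p>0$ and an algorithm* Fill *with the following properties. Given a star instance with at most $\sigma$ slots and a number $\rho\ge|R|$, it makes $O(|C|+|R|)$ queries and returns a $1$-rich set $F\subseteq C_1$ that is independent in every $N_j$.*

*Suppose $(K^0,(X_s)_{s\in S_0})$ is an $(\omega+\gamma)$-rich packing of size at least $\delta\rho$, where $\omega\ge1$ and $1\in S_0$. Then with probability at least $p$ there are $K'\subseteq K^0$ and $S'\subseteq S_0\setminus\{1\}$ such that:*

1. *$|K'|\ge p\rho$ and $\lambda_1(K',F)=|K'|$;*
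2. *$|S'|\ge|S_0|-1-Q$;*
3. *$K'$ is the row set of an $\omega$-rich packing on $S'$ in the instance with matroids $N_j/F$ and function $h(\cdot\mid F)$.*

*Proof of Lemma 6.* Let $\gamma=\varepsilon/m$, so that $\sigma=m(Q+1)$. Repeat $m$ times: choose an unused slot uniformly at random, run Fill on it, and contract the output in $h$ and in every $N_j$.

Relabel the chosen slots as $1,\dots,m$, with outputs $F_1,\dots,F_m$. Their union is always $1$-rich and independent in every $N_j$.

Suppose the promised packing exists. Each step loses $\gamma$ in richness and at most $Q+1$ slots. The next slot chosen belongs to the surviving packing with probability at least $1/\sigma$. So with constant probability there is a row set $K^*$ of size $\Omega(\rho)$ with $\lambda_s(K^*,F_s)=|K^*|$ for all $s\le m$.

It remains to find a large row set with this property. Let $\mathcal D_s$ be the matroid on $R$ with rank function $\lambda_s(\cdot,F_s)$. Given $R'\subseteq R$, start from $R\setminus R'$ and extend it greedily in $L_s$, first by $F_s$ and then by $R'$. The rows left out form a $\mathcal D_s$-basis of $R'$, and they form a link with the elements taken from $F_s$. This takes $O(|C|+|R|)$ queries.

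Let $R_0=R$. For $s=1,\dots,m$, repeatedly remove a $\mathcal D_s$-basis from $R_{s-1}$, a large constant number of times. Let $R_s$ be a uniformly random one of the removed bases.

Suppose $|R_{s-1}\cap K^*|\ge d\rho$, and let $c=\lceil2/d\rceil$. One of the first $c$ bases has size at most $\rho/c$. Since $K^*$ is independent in $\mathcal D_s$, at most $d\rho/2$ of its rows remain after that basis is removed. Hence one of these bases contains at least $d\rho/(2c)$ rows of $K^*$.

It follows that $|R_m|=\Omega(\rho)$ with constant probability. The set $R_m$ is always independent in every $\mathcal D_s$. One more scan per slot finds a subset of $F_s$ that forms a link with $R_m$, and these links are the output. ∎

### 4.2 Proof of the Filling Lemma

The algorithm uses a large integer constant $\Gamma$ and *forbidden sets* $B_1,\dots,B_k$.

> **Reservoir.** Choose $c\in[\Gamma]$ uniformly. For $i=1,\dots,c$, build $G_i$ by one scan of $C_1$. Add a new element $e$ to $G_i$ if all of the following hold:
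>
> - $G_1\cup\dots\cup G_i+e$ is independent in $L_1$;
> - $G_i+e$ is independent in every $N_j/B_j$;
> - $h(e\mid G_i)\ge1$.
>
> Return $G_c$.

> **Fill.** Start with all $B_j=\emptyset$. For $\ell=0,1,\dots,k\sigma$, obtain $G$ from Reservoir and toss a fair coin.
>
> - *Finish* (on heads, or if $\ell=k\sigma$). Choose $\mu\in[\Gamma]$ uniformly. Return the set of $\lceil\rho/\mu\rceil$ independent uniform samples from $G$, or $\emptyset$ if $G$ is empty.
> - *Forbid* (otherwise). Choose $j\in[k]$ uniformly. Add each element of $G$ to $B_j$ independently with probability $\eta=1/(2\sigma)$.

The query bound is immediate. Every reservoir $G$ is $1$-rich, is independent in every $N_j/B_j$, and has size at most $\rho$. In particular, the output is $1$-rich and independent in every $N_j$.

From now on, $\operatorname{rank}_j$ and $\operatorname{span}_j$ refer to $N_j$.

**Constants.** Given $d_0>0$, define for $0\le\ell\le k\sigma$
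$$c_\ell=\Big\lceil\frac{2(k+\Lambda/\gamma)}{d_\ell}\Big\rceil,\qquad\beta_\ell=\frac{d_\ell}{2c_\ell},\qquad d_{\ell+1}=\frac{\beta_\ell}{128k\sigma}.$$
Let $\delta_0=\delta$. For $0\le a<\sigma$, let $b_a$ be the smallest $\beta_\ell$ in the sequence with $d_0=\delta_a$, and let $\delta_{a+1}=b_a/(32k\sigma)$.

Then, for $a=\sigma-1$ down to $0$, choose $\zeta_a>0$ and an integer $\mu_a$ with
$$\zeta_a\le\frac{b_a}{128k^2\sigma},\qquad\zeta_a\le\min\Big\{\zeta_{a+1},\frac{b_{a+1}}{16\sigma\mu_{a+1}}\Big\},\qquad\mu_a\ge\max\Big\{\frac{(k+1)\sigma}{\zeta_a},\frac{16k\sigma}{b_a^2}\Big\}.\tag{2}$$
The middle condition is omitted for $a=\sigma-1$. Set $\zeta_{-1}=0$, and let $\Gamma$ exceed all the numbers $c_\ell$ and $\mu_a$.

**Two kinds of slots.** Let $K\subseteq K^0$ and $s\in S_0\setminus\{1\}$.

- Slot $s$ is *$z$-diagonal on $K$* if there is an injection $y_s:K\to X_s$ with $\lambda_s(K',y_s(K'))\ge|K'|-z$ for every $K'\subseteq K$.
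- Slot $s$ is *$a$-dense on $K$* if the following holds for every link $(K_0,X_0)$ of size at most $\zeta_a\rho$ with $X_0\subseteq X_s$, and every set $V$ of size at most $\zeta_a\rho$. All but at most $b_a\rho/(8\sigma)$ rows of $K\setminus K_0$ are adjacent over $(K_0,X_0)$ to more than $k$ elements of $X_s\setminus V$.

The claims below are proved in Sections 4.3–4.6.

**Claim 11.** *There are $a<\sigma$, a set $K\subseteq K^0$ with $|K|\ge\delta_a\rho$, and a set $D\subseteq S_0\setminus\{1\}$ such that the slots in $D$ are $\zeta_{a-1}\rho$-diagonal on $K$, and the other slots in $S_0\setminus\{1\}$ are $a$-dense on $K$.*

Fix these objects. Write $\zeta=\zeta_a$, and use the sequence $c_\ell,\beta_\ell,d_\ell$ that starts at $d_0=\delta_a$. For $t\in K$, let $y(t)=\{y_s(t):s\in D\}$. For $K'\subseteq K$, let $y(K')=\bigcup_{t\in K'}y(t)$.

We measure the progress of Fill by the following invariant.

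**Invariant 12 (level $\ell$).** *There are $K_\ell\subseteq K$, $X^\ell\subseteq X_1$, and $Z_\ell\subseteq C$ with $|Z_\ell|\le\ell\zeta\rho$, such that:*

1. *$(K_\ell,X^\ell)$ is a link in $L_1$ of size at least $d_\ell\rho$;*
2. *$X^\ell$ is independent in $N_j/(B_j\cup y(K_\ell))$ for every $j$;*
3. *$\sum_j\operatorname{rank}_j(y(t)\mid B_j\cup Z_\ell)\le k|D|-\ell$ for every $t\in K_\ell$.*

The invariant holds initially at level $0$, with row set $K$. By part (3), it can hold only at levels $\ell\le k(\sigma-1)$.

**Claim 13.** *If the invariant holds at level $\ell$, then with probability at least $1/\Gamma$ the next reservoir satisfies $\lambda_1(K_\ell,G)\ge\beta_\ell\rho$.*

Fix such a reservoir. Say that $g\in G$ and $t\in K_\ell$ are *tied over* a set $Z$ if $g\in\operatorname{span}_j(Z\cup y(t))$ for some $j$. Call $G$ *tied* if, for some $Z$ with $|Z|\le\zeta\rho$, the pairs tied over $Z$ contain a matching of size at least $\beta_\ell\rho/4$.

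**Claim 14.** *If $G$ is tied, then with constant probability a Forbid step establishes the invariant at level $\ell+1$.*

**Claim 15.** *If $G$ is not tied, then with constant probability a Finish step returns a set $F$ that satisfies the conclusion of Lemma 10.*

At each level, the coin selects the appropriate step with probability $1/2$. The level can rise at most $k(\sigma-1)$ times. So the conclusion of Lemma 10 holds with constant probability. ∎

### 4.3 Proof of Claim 11

Start with $a=0$, $K=K^0$ and $D=\emptyset$. Suppose that some slot $s\notin D\cup\{1\}$ is not $a$-dense, as witnessed by $(K_0,X_0)$ and $V$. Then more than $z=b_a\rho/(8\sigma)$ rows have at most $k$ neighbours in $X_s\setminus V$.

These rows belong to $K^0$, so they form a link with a subset of $X_s$. By Fact 5(2), at least $z-2\zeta_a\rho\ge z/2$ of them form a link over $(K_0,X_0)$ with a subset of $X_s\setminus V$. Let $y_s$ be a perfect matching of this link, given by Fact 5(3).

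Draw an arc $t\to t'$ between distinct rows of the link if $t$ is adjacent to $y_s(t')$. Out-degrees are less than $k$. By Turán's theorem, some set $K'$ of at least $z/(4k)=\delta_{a+1}\rho$ rows spans no arc.

For every $K''\subseteq K'$, the pair $(K'',y_s(K''))$ has exactly one perfect matching. It is therefore a link over $(K_0,X_0)$, and $\lambda_s(K'',y_s(K''))\ge|K''|-\zeta_a\rho$. So $s$ is $\zeta_a\rho$-diagonal on $K'$.

Replace $K$ by $K'$, add $s$ to $D$, and increase $a$. The earlier slots remain diagonal, since $\zeta_a$ is nondecreasing in $a$. This can happen at most $\sigma-1$ times. ∎

### 4.4 Proof of Claim 13

Consider the first $c_\ell$ scans of Reservoir. Their outputs are disjoint and have an independent union in $L_1$, so some $G_i$ has size at most $\rho/c_\ell$.

By Fact 4, at most $k|G_i|$ elements of $X^\ell$ are spanned by $G_i$ in some $N_j/B_j$. Let $Y=\{x\in X^\ell:h(x\mid G_i)<1\}$. Richness gives
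$$(1+\gamma)|Y|\le h(Y)\le h(G_i)+h(Y\mid G_i)\le\Lambda|G_i|+|Y| ,$$
so $|Y|\le\Lambda|G_i|/\gamma$. Together these two exceptions cover at most $d_\ell\rho/2$ elements.

Scan $i$ rejected every other element of $X^\ell$ because of $L_1$. Thus $G_1\cup\dots\cup G_i$ spans at least $d_\ell\rho/2$ elements of $X^\ell$ in $L_1$, and
$$\lambda_1(K_\ell,G_1\cup\dots\cup G_i)\ge d_\ell\rho/2 .$$
By subadditivity, one of these sets has $\lambda_1(K_\ell,\cdot)\ge\beta_\ell\rho$. Reservoir returns it with probability $1/\Gamma$. ∎

### 4.5 Proof of Claim 14

Write $\beta=\beta_\ell$, let $Z$ witness that $G$ is tied, and put $Z_{\ell+1}=Z_\ell\cup Z$. One matroid $N_j$ accounts for at least $\beta\rho/(4k)$ pairs of the matching. Forbid chooses this $j$ with probability $1/k$, and we condition on that choice.

Discard the pairs with $g\in\operatorname{span}_j(B_j\cup Z_{\ell+1})$. Since $G$ is independent in $N_j/B_j$, there are at most $k\sigma\zeta\rho\le\beta\rho/(8k)$ of them. Write the remaining pairs as $(g_t,t)$ for $t\in K^*$, so that $|K^*|\ge\beta\rho/(8k)$. Let $G^*=\{g_t:t\in K^*\}$.

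Let $P\subseteq G$ be the sample added to $B_j$, and let $K'=\{t\in K^*:g_t\in P\}$. For $t\in K'$, the element $g_t$ is spanned by $B_j\cup Z_{\ell+1}\cup y(t)$ but not by $B_j\cup Z_{\ell+1}$. Contracting it lowers the $j$th term in Invariant 12(3) by one. So part (3) holds at level $\ell+1$ for all rows of $K'$.

Choose $X'\subseteq X^\ell$, as a function of $K'$, so that $(K',X')$ is a link. By part (2), $X'$ has full rank in $N_j/(B_j\cup y(K'))$. We bound the rank it loses when $Z$ and $P$ are also contracted.

- Contracting $Z$ loses at most $|Z|$.
- Contracting $P\cap G^*$ then loses nothing, because $Z\cup y(K')$ spans it.
- Let $H=X'\cup y(K')\cup Z$. By Fact 4, all but at most $|H|\le\sigma|K'|+|Z|$ elements of $G\setminus G^*$ form an independent set in $N_j/(B_j\cup H)$. Contracting members of that set loses nothing. Each of the remaining elements loses at most one, and it lies in $P$ with probability $\eta$, independently of $K'$.

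So $X'$ has a subset $X^{\ell+1}$ that is independent in $N_j/(B_j\cup P\cup y(K'))$, with
$$\mathbb E|X^{\ell+1}|\ge(1-\eta\sigma)\,\eta|K^*|-2\zeta\rho\ge\frac{\beta\rho}{32k\sigma}-2\zeta\rho\ge2d_{\ell+1}\rho .$$
Its size is at most $\rho$, so it is at least $d_{\ell+1}\rho$ with probability at least $d_{\ell+1}$.

Choose $K_{\ell+1}\subseteq K'$ to form a link with $X^{\ell+1}$. Part (2) is inherited in the other matroids. ∎

### 4.6 Proof of Claim 15

Write $\beta=\beta_\ell$. With probability $1/\Gamma$, Finish chooses $\mu=\mu_a$, and we condition on that choice. Let $J=\lceil\rho/\mu\rceil$, let $g_1,\dots,g_J$ be the samples, and let $F$ be their set. Let $F_{-i}=\{g_{i'}:i'\ne i\}$.

Call the elements of $X=\bigcup_{s\in S_0\setminus\{1\}}X_s$ *targets*, and order them so as to witness their richness. For a set $H$ and a target $x$, define
$$\operatorname{loss}_H(x)=h(x\mid X_{<x})-h(x\mid H\cup X_{<x}).$$
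This is nonnegative and nondecreasing in $H$. Telescoping gives
$$\sum_{x\in X}\big(\operatorname{loss}_{H+g}(x)-\operatorname{loss}_H(x)\big)=h(X\mid H)-h(X\mid H+g)\le\Lambda .\tag{3}$$

**Building a structure.** We reveal the samples in order and keep a set $\hat K\subseteq K_\ell$ of rows, a set $\hat G$ of samples, and sets $Y_s\subseteq X_s$ with union $Y$. All start empty. We maintain three properties:

- $(\hat K,\hat G)$ is a link in $L_1$;
- $(\hat K,Y_s)$ is a link in $L_s$ for each dense slot;
- $Y_s=y_s(\hat K)$ for each diagonal slot.

Each step adds at most one row.

Before step $i$, let $Z=\{g_1,\dots,g_{i-1}\}\cup Y$. Then $|Z|\le\sigma(J-1)\le\zeta\rho$. Define a set $V$ of *spoiled* targets as follows.

- For each $j$, include at most $|Z|$ targets whose deletion makes $X$ independent in $N_j/Z$. These include all of $Y$.
- Include every $x$ with $\mathbb E[\operatorname{loss}_{F_{-i}}(x)\mid g_1,\dots,g_{i-1}]>\Lambda/\sigma$. By (3), there are at most $\sigma(J-1)$ of these.

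Thus $|V|\le(k+1)\sigma(J-1)\le\zeta\rho$.

By Fact 5, there is a matching of at least $\beta\rho-|\hat K|$ pairs $(g,t)\in G\times K_\ell$ that are adjacent over $(\hat K,\hat G)$. Delete the following pairs from it.

- Pairs that meet a minimum vertex cover of the pairs tied over $Z$. Since $G$ is not tied, König's theorem shows that there are fewer than $\beta\rho/4$ of these.
- Pairs with $y(t)\cap V\neq\emptyset$. There are at most $\zeta\rho$ of these.
- Pairs in which, for some dense slot $s$, the row $t$ has at most $k$ neighbours in $X_s\setminus V$ over $(\hat K,Y_s)$. There are at most $\beta\rho/8$ of these.

Since $|\hat K|\le\zeta\rho$ and $2\zeta\le\beta/8$, at least $\beta\rho/2$ pairs remain. Since $|G|\le\rho$, the sample $g_i$ belongs to a remaining pair $(g_i,t)$ with probability at least $\beta/2$. In that case we call the step *successful*. An unsuccessful step changes none of the kept sets.

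Consider a successful step. In $N_j/Z$, the set $X\setminus V$ is independent, so $(X\setminus V)+g_i$ contains at most one circuit. Such a circuit contains $g_i$. Since $g_i$ and $t$ are not tied, it also contains a target $v_j\notin y(t)$.

For each dense slot, choose a neighbour of $t$ in $X_s\setminus V$ that differs from all the $v_j$. Let $T_i$ consist of these choices together with $y(t)$. Then
$$T_i+g_i\ \text{ is independent in } N_j/Z\text{ for every }j.\tag{4}$$
Add $t$ to $\hat K$, add $g_i$ to $\hat G$, and add the elements of $T_i$ to their sets $Y_s$. The three properties are preserved. At the end,
$$\mathbb E|\hat K|\ge\beta J/2 .$$

**Loss of independence.** Let $\nu=\sum_j\big(|Y|-\operatorname{rank}_j(Y\mid F)\big)$, and follow this quantity as $F$ and $Y$ grow. By (4), a successful step does not change it.

An unsuccessful step increases the $j$th term by at most one, and only if $g_i\in\operatorname{span}_j(Z)$. Since $G$ is independent in $N_j$, this event has probability at most $|Z|/|G|\le\sigma/(\mu\beta)$. By (2), $\mathbb E\nu\le\beta J/16$.

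Also by (2), and since $\rho\le\mu J$, we have $\sigma\zeta_{a-1}\rho\le\beta J/16$. Hence
$$\mathbb E[\nu+\sigma\zeta_{a-1}\rho]\le\tfrac14\,\mathbb E|\hat K| .\tag{5}$$

**Loss of value.** Condition on $g_1,\dots,g_i$, with step $i$ successful. The set $F_{-i}$ does not depend on $g_i$, and $T_i$ avoids $V$. So the expected value of $\sum_{x\in T_i}\operatorname{loss}_{F_{-i}}(x)$ is at most $\Lambda$. By (3), adding $g_i$ contributes at most $\Lambda$ more.

Let $\xi$ be the number of targets $x\in Y$ with $\operatorname{loss}_F(x)>\gamma$. Summing over the steps gives
$$\mathbb E\xi\le\frac{2\Lambda}{\gamma}\,\mathbb E|\hat K| .\tag{6}$$
If $h$ is additive, then $\xi=0$, because $F$ contains no target.

**Extracting the packing.** Delete at most $\xi+\nu$ targets from $Y$ to obtain a set $Y'$ that is independent in every $N_j/F$ and $\omega$-rich for $h(\cdot\mid F)$. For each slot $s\in S_0\setminus\{1\}$, let $\hat K_s$ be the row set of a largest link inside $(\hat K,Y'\cap X_s)$. Say that $t\in\hat K$ *misses* $s$ if $t\notin\hat K_s$.

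Before the deletions, $\lambda_s(\hat K,Y_s)\ge|\hat K|-\zeta_{a-1}\rho$ held for both kinds of slots. So the total number of misses is at most $\xi+\nu+\sigma\zeta_{a-1}\rho$. By (5), (6) and the choice of $Q$, its expectation is at most $\frac{Q+1}{2}\,\mathbb E|\hat K|$.

The expected number of rows that miss at most $Q$ slots is therefore at least $\mathbb E|\hat K|/2\ge\beta\rho/(4\mu)$. Among these rows, let $K'$ be a largest group that misses the same set of slots. Let $S'$ consist of the slots in $S_0\setminus\{1\}$ that this group does not miss.

Then $\mathbb E|K'|\ge\beta\rho/(4\mu2^\sigma)$ and $|K'|\le\rho$, so $|K'|=\Omega(\rho)$ with constant probability. By Fact 5(1), $K'$ forms a link with a subset of $\hat G\subseteq F$. It also forms a link with a subset of $Y'\cap X_s$ for every $s\in S'$. These are the three conclusions of Lemma 10. ∎

## References

1. A. Badanidiyuru and J. Vondrák. Fast algorithms for maximizing submodular functions. *SODA*, 2014.
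2. E. Balkanski, S. DiSilvio, A. Kuhnle and C. Peng. Submodular maximization in exactly $n$ queries. arXiv:2406.00148.
3. J. Blikstad and T.-W. Tu. Efficient matroid intersection via a batch-update auction algorithm. *SOSA*, 2025.
4. A. Chakrabarti and S. Kale. Submodular maximization meets streaming: matchings, matroids, and more. *Mathematical Programming*, 2015.
5. C. Chekuri, S. Gupta and K. Quanrud. Streaming algorithms for submodular function maximization. *ICALP*, 2015.
6. M. Feldman and J. Ward. Submodular maximization over a matroid $k$-intersection: multiplicative improvement over greedy. arXiv:2602.08473.
7. M. L. Fisher, G. L. Nemhauser and L. A. Wolsey. An analysis of approximations for maximizing submodular set functions II. *Mathematical Programming Study*, 1978.
8. G. Guruganesh and S. Singla. Online matroid intersection: beating half for random arrival. *IPCO*, 2017.
9. M. Hajiaghayi and D. Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662.
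10. C.-C. Huang and Y. Kobayashi. Auction-based algorithms for matroid intersection: near-linear query complexity and constant-pass semi-streaming. arXiv:2609.38685.
11. C.-C. Huang and J. Ward. FPT-algorithms for the $\ell$-matchoid problem with a coverage objective. arXiv:2011.06268.
12. W. Li, M. Feldman, E. Kazemi and A. Karbasi. Submodular maximization in clean linear time. arXiv:2006.09327.
13. J. Lee, M. Sviridenko and J. Vondrák. Submodular maximization over multiple matroids via generalized exchange properties. *Mathematics of Operations Research*, 2010.
14. J. Lee, M. Sviridenko and J. Vondrák. Matroid matching: the power of local search. *SIAM Journal on Computing*, 2013.
15. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
16. N. Singer and T. Thiery. Better approximation for weighted $k$-matroid intersection. *STOC*, 2025.
17. N. Singer and T. Thiery. Submodular maximization over many matroids via ordered local search. arXiv:2607.00843.
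18. T. Terao. Nearly-linear query algorithm for submodular maximization subject to a matroid constraint. arXiv:2611.05021.
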